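\documentclass[12pt]{iopart}
\usepackage{cite}
\begin{document}

\title{Reentrant cooling-heating phase transition of the charged accelerating AdS black hole at fixed string tensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{indented}
\item[]
\end{indented}

\begin{abstract}
We solve the Joule-Thomson problem of the charged, slowly accelerating anti-de Sitter black hole with the charge and both string tensions held fixed. The inversion curve is obtained exactly, and the inversion points of every isenthalpic curve are counted for every value of the tension difference $C$. There is a sharp threshold $C_*\approx0.071$. Above it an isenthalpic curve has at most one inversion point. Below it there is a window of masses with exactly three, so that the black hole heats, cools, heats and cools again in a single expansion. The ratio of the minimum inversion temperature to the critical temperature is not the constant $1/2$ reported earlier. It tends to zero like $54^{3/4}\sqrt{C}/4$, and it exceeds one exactly when $4C^2>2\sqrt3-3$. The value $1/2$ survives as a strict and optimal lower bound on the locally stable part of the inversion curve. For small $C$, reentrant heating is also proved for rotating black holes.
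\end{abstract}

\section{Introduction}
\label{intro}

Black holes in anti-de Sitter (AdS) space have many of the thermal properties of ordinary matter. When the cosmological constant is read as a pressure, $P=3/(8\pi\ell^2)$, the mass becomes the enthalpy \cite{KRT}, and the charged AdS black hole has a critical point of van der Waals type \cite{CEJM,KM}. One can then ask whether a black hole cools or heats when its pressure is lowered at constant mass. \"{O}kc\"{u} and Ayd{\i}ner answered this for the Reissner-Nordstr\"{o}m-AdS black hole \cite{OA}. Each isenthalpic curve has at most one inversion point, and the minimum inversion temperature is half the critical temperature. The Kerr-Newman-AdS black hole behaves similarly \cite{ZXL}. Several inversion points on one isenthalpic curve have been reported in modified theories, such as quasitopological electromagnetism \cite{BM} and conformal Killing gravity \cite{CKG}.

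An accelerating black hole is pulled by cosmic strings of unequal tension and is described by the C-metric. In AdS space a small acceleration produces no acceleration horizon, so the temperature is well defined \cite{AGK}. Anabal\'{o}n {\it et al} found the normalization of time and the mass for which the full first law holds \cite{A1,A2}, and Gregory and Scoins wrote this mass in thermodynamic variables \cite{GS}. In this framework Abbasvandi {\it et al} described the slowly accelerating parameter space and discovered the snapping swallowtail \cite{Snap}. Recently R. Li determined the turning point of the coexistence curve exactly \cite{Li}.

The cooling-heating phase transition of this black hole was studied by Guo, Huang and Li \cite{GHL}. They obtained a monotonic inversion curve and $T_i^{min}/T_c=1/2$ for every acceleration. Related calculations exist in $f(R)$ gravity \cite{Ros} and rainbow gravity \cite{Rain}. As in \cite{LM}, these works keep the product $Ar_h$ of the acceleration parameter and the horizon radius constant, and they do not use the normalized time. With $Ar_h$ fixed the tensions change during the expansion, so the strings do work on the black hole. As far as we know, the expansion at fixed tensions has not been solved.

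We solve it here, and the answer is qualitatively different. Section \ref{sec:2} collects the thermodynamics, the slow acceleration condition and the critical point. Section \ref{sec:3} derives the inversion curve, counts the inversion points and determines the behavior of $T_i/T_c$. Section \ref{sec:4} extends the reentrant heating to rotating black holes, and Section \ref{sec:5} contains the conclusions.

\section{Thermodynamic properties and critical point of the charged accelerating AdS black hole}
\label{sec:2}

We use the metric of \cite{A2,Snap},
\begin{eqnarray}
ds^2=\frac{1}{(1+Ar\cos\theta)^2}\Big[-\frac{f\,dt^2}{\alpha^2}+\frac{dr^2}{f}+r^2\Big(\frac{d\theta^2}{g}+g\sin^2\theta\,\frac{d\phi^2}{K^2}\Big)\Big],\\
f=(1-A^2r^2)\Big(1-\frac{2m}{r}+\frac{e^2}{r^2}\Big)+\frac{r^2}{\ell^2},\\
g=1+2mA\cos\theta+e^2A^2\cos^2\theta,
\end{eqnarray}
where $\Xi=1+e^2A^2$ and $\alpha^2=\Xi(1-A^2\ell^2\Xi)$. The mass, charge, entropy, temperature and string tensions are
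\begin{eqnarray}
M=\frac{m\alpha}{K\Xi},\qquad Q=\frac eK,\qquad S=\frac{\pi r_h^2}{K(1-A^2r_h^2)},\nonumber\\
T=\frac{f'(r_h)}{4\pi\alpha},\qquad \mu_\pm=\frac14\Big(1-\frac{\Xi\pm2mA}{K}\Big).
\label{charges}
\end{eqnarray}
At fixed $Q$ and $\mu_\pm$ they satisfy $dM=TdS+VdP$ \cite{A2}. We fix $Q\ne0$ and $0\le\mu_+<\mu_-<1/4$. Following \cite{GS}, put
\begin{equation}
\Delta=1-2(\mu_++\mu_-)=\frac\Xi K,\qquad C=\frac{\mu_--\mu_+}{\Delta}=\frac{mA}{\Xi}.
\end{equation}
We write $c=4C^2$, so that $0<c<1$, and $q=|Q|/\Delta$. The dimensionless variables are
\begin{equation}
s=\frac{S}{\pi\Delta q^2},\quad p=\frac{q^2}{\ell^2},\quad F=\frac{4M^2}{Q^2},\quad x=ps,\quad y=\frac1s .
\end{equation}
We also abbreviate
\begin{eqnarray}
u=1+x+y,\qquad D=u^2-\frac{c(1+x)}{x},\nonumber\\
\tau=u(1+3x-y)-c,\qquad R=y^2+2x+3x^2 .
\end{eqnarray}

The horizon equation now reads $2m=\Xi ur_h$. Substitution in (\ref{charges}) gives the mass formula of \cite{GS} and the temperature,
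\begin{equation}
F=\frac Dy=\frac{(1+s+ps^2)^2}{s}-c\Big(s+\frac1p\Big),\qquad T=\frac{\tau}{4\pi q\sqrt F}.
\label{mass}
\end{equation}
With $n=Fp/c$, it also gives
\begin{equation}
Ar_h=\frac{2C}{u},\quad \frac{1}{A^2\ell^2\Xi}=1+n=\frac{x(u^2-c)}{c},\quad \frac{e^2A^2}{\Xi}=\frac{p}{1+n}<\frac12 .
\label{inverse}
\end{equation}
The inequality holds because $u^2-c>2y$. We call a pair $x,y>0$ with $D>0$ and $\tau>0$ a {\it state}. Equation (\ref{inverse}) reconstructs the metric parameters of any state. The derivatives of $F(s,p)$ are
\begin{equation}
F_s=\tau,\quad F_p=s^2\Big(2u+\frac{c}{x^2}\Big),\quad F_{ss}=\frac{2R}{s},\quad F_{sp}=2s(2+3x+y).
\label{derivs}
\end{equation}

Not every state accelerates slowly. The function $rf/(1-A^2r^2)$ is convex on $0<r<1/A$, so $T>0$ makes $r_h$ the outermost zero of $f$ in that interval. It remains to exclude a horizon that reaches the boundary $r=-1/(Az)$, where $z=\cos\theta$ \cite{Snap}. Evaluating $f/(\Xi A^2r^2)$ there gives the condition
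\begin{equation}
1+n-(1-z^2)(1+2Cz)+(1-z^2)^2\frac{p}{1+n}>0\quad\mbox{for all } |z|\le1 .
\label{slow}
\end{equation}
We call a state {\it physical} if it obeys (\ref{slow}). Four properties of this condition will be used.
\begin{enumerate}
\item[(a)] The left side increases along any path of states on which $n$ and $p$ increase, because $p/(1+n)<1/2$.
\item[(b)] The condition fails if $n$ and $p$ are both small enough, as one sees by taking a small $z>0$.
\item[(c)] It holds if $n\ge c/4$, because $(1-z^2)(1+2Cz)\le1+2C|z|-z^2\le1+C^2$.
\item[(d)] It holds if $p=C^2$. The left side is then $[z-C(1-z^2)]^2+n[1-C^2(1-z^2)^2/(1+n)]$.
\end{enumerate}

By (\ref{derivs}), $F$ is strictly convex in $s$ and increasing in $p$. Its minimum over $s$ grows without bound in $p$. This minimum vanishes at $p=C^2$, since $D=\tau=0$ for $y=1+x$ and $x(1+x)=C^2$; this is the snapping pressure of \cite{Snap}. Hence each $M>0$ has exactly one state at every pressure below an extremal value $P_e(M)$. By (a), (b) and (d), the physical states of mass $M$ fill a nonempty interval $P_s(M)<P<P_e(M)$ with $P_s>0$, and all states with $p\ge C^2$ are physical.

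The heat capacity $C_P$ has the sign of $\partial T/\partial s$, which is the sign of
\begin{equation}
\Sigma=2FF_{ss}-F_s^2=4DR-\tau^2,\qquad \Sigma_s=\frac{12F(x^2-y^2)}{s^2}.
\label{Sigma}
\end{equation}
A critical point therefore has $x=y$. On this line $\Sigma=3u^4-4u^3-2cu^2-4cu-c^2$, which has a single positive root $u_c>4/3$. We obtain
\begin{eqnarray}
c=u_c\Big(2\sqrt{u_c^2+1}-u_c-2\Big),\nonumber\\
p_c=\frac{(u_c-1)^2}{4},\qquad T_c=\frac{(u_c-1)\sqrt{2u_c}}{4\pi q}.
\label{crit}
\end{eqnarray}
Here $c$ increases with $u_c$. Since $2u\sqrt{u^2+1}<2u^2+1$, we have $p_c>C^2$, so the critical point is physical.

We shall also need the shape of the spinodal $\Sigma=0$. At fixed $p$ the states form a half-line in $s$. At its lower end $\Sigma=2FF_{ss}>0$ if $p>C^2$, and $\Sigma=-F_s^2\le0$ otherwise. By (\ref{Sigma}), $\Sigma$ decreases while $x<y$ and increases to $+\infty$ while $x>y$. Thus the spinodal consists of the critical point and two branches that end there. One branch has $x>y$ and is a graph over $0<p<p_c$. The other has $x<y$ and is a graph over $C^2<p<p_c$.

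\section{Cooling-heating phase transition at fixed string tensions}
\label{sec:3}

The cooling-heating coefficient is $\mu=(\partial T/\partial P)_{M,Q,\mu_\pm}$, and the expanding black hole cools when $\mu>0$. At constant mass $T$ is proportional to $F_s$, and $ds/dp=-F_p/F_s$. Hence $\mu$ has the sign of
\begin{equation}
I=F_sF_{sp}-F_pF_{ss}.
\label{I}
\end{equation}
Introduce the polynomials
\begin{eqnarray}
b=2+3x-3y,\qquad B=y^2+x^2y+x(1+x)(2+3x),\nonumber\\
E=y+3x+4x^2,\qquad W=(1+x)(1+2x)-y .
\end{eqnarray}
Equation (\ref{derivs}) gives $I=2s(u^2b-cB/x^2)$, and so
\begin{equation}
\mu=\frac{4q\,(x^2u^2b-cB)}{3x^2\tau\sqrt{yD}} .
\label{mu}
\end{equation}
For $c=0$ this is the coefficient of \cite{OA}. For $c>0$ the inversion curve lies in the region $b>0$ and is the level set
\begin{equation}
\Gamma(x,y)\equiv\frac{x^2u^2b}{B}=c .
\label{Gamma}
\end{equation}
Eliminating $c$ gives $D=yu^2E/B$ and $\tau=uWR/B$. Both are positive, so every point of the level set is a state. The inversion pressure, mass and temperature are
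\begin{equation}
P_i=\frac{3xy}{8\pi q^2},\qquad M_i=\frac{|Q|u}{2}\sqrt{\frac EB},\qquad T_i=\frac{WR}{4\pi q\sqrt{EB}} .
\label{curve}
\end{equation}

We first show that this curve is a graph over the pressure. Two bounds hold in the region $b>0$:
\begin{equation}
\Gamma<\frac{xu^2}{1+x},\qquad\mbox{and}\qquad \Gamma>x\ \mbox{ if }\ y\le x .
\label{bounds}
\end{equation}
The first is immediate. For the second, $y\le x$ gives $B\le2x(1+x)(1+2x)$, and concavity in $y$ gives $ub\ge2(1+2x)$.

For the derivatives of $\Gamma$, let $\kappa=1+x/(1+x)+3x/(2+3x)$. The three terms of $B$ show that $xB_x/B$ is a weighted mean of $0,2,\kappa$, and that $(xB_x-yB_y)/B$ is a weighted mean of $-2,1,\kappa$. Using $0<b<2+3x<3u$ and $y<x+2/3$, we find
\begin{eqnarray}
\frac{x\Gamma_x}{\Gamma}\ge2+\frac{2x}{u}+\frac{3x}{b}-\max(2,\kappa)>0,\label{m1}\\
\frac{x\Gamma_x-y\Gamma_y}{\Gamma}\ge2+\frac{2(x-y)}{u}+\frac{3(x+y)}{b}-\kappa>\frac{1+2x-y}{u}>0.\label{m2}
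\end{eqnarray}
Moreover $x(B_x-B_y)-B=x^2y+5x^2(1+x)-2xy-y^2<6x^2(1+x)<6xB/b$. Therefore
\begin{equation}
\frac{\Gamma_x-\Gamma_y}{\Gamma}=\frac2x+\frac6b-\frac{B_x-B_y}{B}>\frac1x,\qquad \frac{\Gamma_y}{\Gamma}<\frac2u .
\label{m3}
\end{equation}

By (\ref{bounds}) and (\ref{m1}), equation (\ref{Gamma}) has exactly one solution $x$ for each $y>0$. By (\ref{m2}), $p=xy$ increases strictly with $y$ along this curve. So does $n$, because (\ref{inverse}) and (\ref{m3}) give
\begin{equation}
c\,\Gamma_x\frac{dn}{dy}=2xu(\Gamma_x-\Gamma_y)-(u^2-c)\Gamma_y>0 .
\end{equation}
As $y\to0$, the bounds (\ref{bounds}) keep $x$ between two positive constants, so $p$ and $n=yE/(xb)$ tend to zero. For $y\ge1$ we have $y-2/3<x<y$, so $p$, $n$ and $F$ tend to infinity with $y$. At fixed pressure, (\ref{m2}) shows that $\mu$ changes from negative to positive as $s$ grows. Together with (a) and (b), this proves the first result.

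\medskip\noindent
{\bf Result 1.} {\it At each pressure there is exactly one inversion state. The black hole cools if $M>M_i(P)$ and heats if $M<M_i(P)$. There is a pressure $P_0>0$ such that the inversion state is physical exactly for $P>P_0$.}
\medskip

The unphysical part of the curve is confined to small masses. There $n<c/4$ by (c), while $n=yE/(xb)>4y/3$, so $y<3c/16$. Next, $xu^2=c(1+x+n)<x+5/4$ gives $x^3+2x^2<5/4$, so $x<0.7$. It follows that $u^2/(1+x)<2.1$. Then (\ref{bounds}) gives $c<2.1x$, hence $y<0.4x$, and
\begin{equation}
y<\frac{3}{16},\qquad F=\frac{u^2E}{B}<2.1\,\frac{3.4+4x}{2+3x}<4\qquad\mbox{for }P\le P_0 .
\label{unphys}
\end{equation}

We now count the inversion points of an isenthalpic curve, that is, the solutions of $M_i(P)=M$. The useful tool is the vector field
\begin{equation}
\xi=(y-x)\partial_x+(2+3x+y)\partial_y ,
\end{equation}
which annihilates $\tau$ for every $c$. One has $\xi u=2u$, $\xi b=-6(1+2x)$ and
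\begin{equation}
\xi B=2(1+x)y^2+2(3+8x+4x^2)y-2x(1+x)(1+3x).
\end{equation}
Direct expansion then gives three identities,
\begin{equation}
\xi F=\frac{B(c-\Gamma)}{x^2y^2},\qquad \xi\Gamma=-\frac{2y\Gamma}{xbB}\,h,\qquad \xi h=2h+6k,
\label{chain}
\end{equation}
where $F=D/y$ is differentiated at fixed $c$, and
\begin{eqnarray}
\fl h=3y^3-(2+3x)y^2-3x^2y+x(2+18x+39x^2+24x^3),\label{h}\\
\fl k=y(3y-1)+(4y^2+2y-1)x-(13-18y)x^2-(34-16y)x^3-24x^4 .\label{k}
\end{eqnarray}
Suppose that a level curve of a function $H$ with $H_x>0$ is parametrized by $y$, and that $\xi G=0$ on it. The chain rule gives
\begin{equation}
\frac{dG}{dy}=-\frac{G_x\;\xi H}{(2+3x+y)H_x}.
\label{rule}
\end{equation}
Take $(G,H)=(F,\Gamma)$. Since $F_x=(2u+c/x^2)/y>0$, the slope $dM_i/dP$ has the sign of $h$.

If $y\ge2/3$, then $0<b\le3x$ and $y<x+2/3$. The first two terms of $h$ equal $-y^2b$, and we get $h>x(2/3+12x+33x^2)>0$. If $y<2/3$, then $h(0,y)<0$ and $h_x>2-3y^2>0$. So $h=0$ is a single arc $x=X(y)$, $0<y<2/3$, with $X\to0$ at both ends, and $h<0$ exactly when $x<X(y)$. Furthermore $h(y/6,y)>y(1/3-3y/2+5y^2/2)>0$, so
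\begin{equation}
X(y)<y/6 .
\label{X}
\end{equation}
An inversion state on this arc has $F>4$. Indeed, by (\ref{X}),
\begin{eqnarray}
\fl u^2E-4B&=&y(1-y)^2+x\big[(5+4x)y^2+(8+11x+8x^2)y-(1+x)(5+5x-4x^2)\big]\nonumber\\
\fl &>&x\big[6(1-y)^2+5y^2+8y-5(1+y/6)^2\big]=x\Big(1-\frac{17}{3}y+\frac{391}{36}y^2\Big)>0 .
\label{F4}
\end{eqnarray}
Comparison with (\ref{unphys}) shows that every stationary point of $M_i$ is physical.

It remains to find how often the inversion curve meets the arc. Equation (\ref{rule}) with $(G,H)=(\Gamma,h)$ shows that $d\Gamma/dy$ along the arc has the sign of $-k$. We examine $k$ on three ranges.
\begin{itemize}
\item For $y\le0.3$ every term of (\ref{k}) is negative.
\item For $0.4\le y<2/3$ we have $x<1/9$, and $k\ge0.08+x(0.44-5.8x-27.6x^2-24x^3)>0.08-0.58/9>0$.
\item For $0.3\le y\le0.4$ we have $x<1/15$, so $k_y\ge0.8$ and $k_x>-1.5$. Also $X'=(4y-9y^2+6xy+3x^2)/h_x$ lies between $0$ and $0.57/1.5<0.4$. Hence $dk/dy>0.2$ along the arc.
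\end{itemize}
Thus $k$ has exactly one zero $(x_*,y_*)$ on the arc, with $0.3<y_*<0.4$. Along the arc, $\Gamma$ rises strictly from $0$ to its value at this point and then falls strictly to $0$. This defines the threshold
\begin{equation}
4C_*^2=\Gamma(x_*,y_*),\qquad h(x_*,y_*)=k(x_*,y_*)=0 .
\label{Cstar}
\end{equation}
Equations (\ref{bounds}) and (\ref{X}) give $4C_*^2<0.14$. The approximate values are $(x_*,y_*)\approx(0.0456,0.343)$ and $C_*\approx0.071$; no proof below uses them.

By (\ref{m1}), the inversion state at height $y$ has $h<0$ exactly when $y<2/3$ and $c<\Gamma(X(y),y)$. This never happens if $C\ge C_*$. If $C<C_*$, it happens on one interval $y_1<y<y_2$ containing $y_*$. Let $P_1<P_2$ be the pressures at $y_1$ and $y_2$, and put $M_j=M_i(P_j)$ for $j=0,1,2$. For $C<C_*$ the function $M_i$ rises on $(P_0,P_1)$, falls on $(P_1,P_2)$ and then rises to infinity. With (\ref{unphys}) and (\ref{F4}) we obtain the full count.

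\medskip\noindent
{\bf Result 2.} {\it Consider the physical part of the isenthalpic curve of mass $M$. If $M\le M_0$, the black hole heats throughout. If $C\ge C_*$, there is exactly one inversion point for every $M>M_0$. If $0<C<C_*$, then $M_0<|Q|<M_2<M_1$, and $\mu$ has exactly
\begin{itemize}
\item one zero for $M_0<M<M_2$ and for $M>M_1$;
\item three zeros for $M_2<M<M_1$;
\item two zeros for $M=M_1$ and for $M=M_2$, one of them without a change of sign.
\end{itemize}
For $M_2<M<M_1$ the sequence under decreasing pressure is heating, cooling, heating, cooling.}
\medskip

We turn to the inversion temperature. Since $\mu=0$ on the inversion curve,
\begin{equation}
\frac{dT_i}{dP}=\frac{1}{C_P}\frac{dM_i}{dP},
\label{slope}
\end{equation}
and this has the sign of $\Sigma h$. We claim that $\Sigma$ vanishes exactly once on the curve. There
\begin{equation}
\Sigma=\frac{u^2R}{B^2}\,(4yEB-W^2R),
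\end{equation}
which is positive for large $y$ because $x/y\to1$. For $y\le0.3$, the identity $B=R+x^2(2+3x+y)$ gives $B/R<1+1.15x$. Then
\begin{equation}
\fl \frac{4yEB}{R}<0.36+4.014x+8.94x^2+5.52x^3<(0.7+3x+2x^2)^2\le W^2,
\label{unstable}
\end{equation}
so $\Sigma<0$. It is therefore enough to show that $\Sigma$ crosses every zero upwards.

Regard $T$ as a function of $(s,p)$. It is a constant multiple of $M_s$, so $I$ is a positive multiple of $M_sT_p-M_pT_s$. At a zero of $\Sigma$ on the curve we thus have $T_s=T_p=0$. Along the curve $ds/dp=-I_p/I_s$, and $I_s>0$ by (\ref{m2}). It follows that $dT_s/dp$ is a positive multiple of $T_{sp}^2-T_{ss}T_{pp}$ at such a point. Differentiating $F=4M^2/Q^2$ with $M_{ss}=M_{sp}=0$ shows that $T_{ss}$, $T_{sp}$, $T_{pp}$ are a common positive multiple of
\begin{eqnarray}
F_{sss}=\frac{6(x^2-y^2)}{s^2},\qquad F_{ssp}=4(1+3x),\nonumber\\
F_{spp}+\frac{F_{sp}^2-F_{ss}F_{pp}}{F_s}=s^2(6+Y),\qquad Y=\frac{8u(2+3x)+4cR/x^3}{\tau}.
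\end{eqnarray}
We must prove $6(x^2-y^2)(6+Y)<16(1+3x)^2$, which is clear for $x\le y$. For $x>y$, the bounds (\ref{bounds}) give $x<c<1$ and $\tau>u(1+2x)(1+x-y)/(1+x)$. We also have $R<2x(1+2x)$, $c<xu^2/(1+x)$ and $u(x^2-y^2)\le x^2(1+x)(1+x-y)$. The last inequality holds because its right side minus its left side is $x^2(x-y)^2+(x-y)(x^2-xy-y^2)x+y^2(1+x+y)+xy(x^2-y^2)-x^2y(1-x+y)$, which simplifies to
\begin{equation}
x^3(x-y)+x(x-y)^2+y^2(1+y)\ \ge\ 0 .
\end{equation}
Combining these estimates,
\begin{eqnarray}
\fl 6(x^2-y^2)(6+Y)<36x^2+\frac{48x^2(1+x)(2+3x)}{1+2x}+48x\nonumber\\
\le48x+132x^2+64x^3<16(1+3x)^2,
\end{eqnarray}
where the last two steps use $x<1$. This proves the claim.

Let $P_d$ and $T_d$ be the pressure and temperature at the unique zero. An inversion state is locally stable, $C_P>0$, exactly when $P>P_d$. By (\ref{unstable}) the zero has $y>0.3$, so $P_d>P_0$ by (\ref{unphys}). Equation (\ref{slope}) now fixes the shape of the inversion curve. For $C\ge C_*$, $T_i$ falls until $P_d$ and then rises, so $T_i^{min}=T_d$. For $C<C_*$ its stationary points are $P_1$, $P_2$ and $P_d$, and $T_i^{min}$ is the least of the three values. In particular $T_i^{min}$ is attained at a physical state, and $T_i^{min}/T_c$ is continuous in $C$.

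To compare $T_d$ with $T_c$, note that $dT/dP=\mu$ along either spinodal branch, and that $\mu$ vanishes on the spinodal only at the state just found. Following the branch from this state to the critical point shows that $T_c-T_d$ has the sign of $\mu$ at the critical point. If $\mu=0$ there, the two states coincide. On $x=y$ we have $\Gamma=u(u-1)/(u+1)$. By (\ref{crit}), $\Gamma-c$ at the critical point has the sign of
\begin{equation}
(u_c^2+4u_c+1)^2-4(u_c^2+1)(u_c+1)^2=(3-u_c^2)(3u_c^2-1).
\end{equation}
Hence $T_d-T_c$ has the sign of $c-c_r$, where $c_r=2\sqrt3-3>4C_*^2$ is the value of $c$ at $u_c=\sqrt3$. This value was found in \cite{Li}, for a single string, as the end of the turning locus of the coexistence curve. It was shown there that $(\partial V/\partial S)_P$ vanishes at this particular critical point, which agrees with $\mu=0$.

As $C\to0$ we have $y_1\to0$ and $y_2\to2/3$. Near $y=0$ the arc has $X=y^2(1+O(y))$ and $\Gamma=\frac23y^2(1+O(y))$, so $y_1=\sqrt6\,C(1+O(C))$. Equation (\ref{curve}) then yields
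\begin{eqnarray}
M_1^2=\frac{Q^2}{12\sqrt6\,C}\,(1+O(C)),\qquad T_i(P_1)=\frac{(3\sqrt6\,C)^{1/2}}{4\pi q}\,(1+O(C)),\nonumber\\
M_2^2\to\frac{25}{24}Q^2,\qquad qT_i(P_2)\to\frac{1}{6\sqrt6\pi},\qquad qT_c=\frac{1+O(C^2)}{3\sqrt6\pi}.
\label{small}
\end{eqnarray}
For small $C$ the state at $P_1$ is locally unstable by (\ref{unstable}). The state at $P_2$ is locally stable, since $\Sigma\to375/81$ there. Thus $P_1<P_d<P_2$, and the inversion curve has two minima separated by a maximum, the lower minimum being at $P_1$.

Finally we bound $T_i$ on the locally stable part. For $c\ge c_r$ we already have $T_i\ge T_c$, so let $c<c_r$ and put $t=(4\pi qT)^2=y\tau^2/D$. The tangent line inequality $\sqrt{u^2+1}\ge(4u+3)/5$ in (\ref{crit}) gives $c\ge\frac35u_c(u_c-\frac43)$. Since $4/3<u_c<\sqrt3$,
\begin{equation}
\frac{t_c}{4}=\frac{2}{27}+\frac12\Big(u_c-\frac43\Big)\Big(u_c-\frac13\Big)^2<\frac{2}{27}+c .
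\end{equation}
The minimum of $T_i$ over $P\ge P_d$ lies at $P_d$ or $P_2$, and $y>0.3$ at both. We check that $t>2/27+c$ in each case.
\begin{itemize}
\item At $P_d$ we have $t=4yR>4y^3+8xy(1+x)$. This exceeds $4$ if $y\ge1$. If $0.3<y<1$, then $4y^3>2/27$ and $8xy(1+x)>x(1+x)(1+y)^2>c$ by (\ref{bounds}).
\item At $P_2$, (\ref{X}) gives $ub<2$ and $u<0.4(2+6y)$, so $c<xu^2b/(2+6y)<0.8x$. Since $D<u^2$ and $0.3<y<2/3$, we get $t>y(1-y+2x)^2>y(1-y)^2+4y(1-y)x\ge2/27+0.84x$.
\end{itemize}
Hence $t>t_c/4$. Together with (\ref{small}), this completes the description of the ratio.

\medskip\noindent
{\bf Result 3.} {\it The ratio $T_i^{min}/T_c$ is less than, equal to or greater than one according as $4C^2$ is less than, equal to or greater than $2\sqrt3-3$. It takes every value in $(0,1]$, and
\begin{equation}
\frac{T_i^{min}}{T_c}=\frac{54^{3/4}}{4}\sqrt C\,\big(1+O(C)\big)\qquad\mbox{as }C\to0 .
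\end{equation}
Every locally stable inversion state has $T_i>T_c/2$. The constant $1/2$ is approached as $C\to0$ and cannot be improved.}

\section{Cooling-heating phase transition of the rotating accelerating AdS black hole}
\label{sec:4}

We now allow an angular momentum $J$, and the charge may vanish. In this section the variables are not scaled by $q$: we put $s=S/(\pi\Delta)$, $p=1/\ell^2$, $F=4M^2/\Delta^2$, $j=J/\Delta^2$ and $\nu=q^4+4j^2>0$. The mass formula of \cite{GS} is
\begin{equation}
F=(1-c)s+2q^2+\frac\nu s+2ps^2+2pq^2s+p^2s^3+4j^2p-\frac cp .
\label{rot}
\end{equation}
It is convex in $s$, positive temperature selects the larger root, and $\mu$ again has the sign of (\ref{I}). Fix $q$, $j$ and a nonextremal mass, $F>2q^2+2\sqrt\nu$. Assume that the nonaccelerating black hole cools at all sufficiently low pressures. This holds for all large $F$, since then $I\simeq4s$ at $p=0$. We evaluate $I$ at three pressures as $c\to0$.

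At a small fixed pressure $p_a$, continuity gives $I>0$. At $p=c$, the root $s$ tends to the larger solution of $s+2q^2+\nu/s=F+1$, while $F_p\ge1/c$. Hence $I\to-\infty$. At $p=c^2/\sqrt\nu$, equation (\ref{rot}) gives $s=\sqrt\nu/c+F-2q^2-\sqrt\nu+o(1)$, and
\begin{eqnarray}
F_s=1+3c+O(c^2),\qquad F_{sp}=4s+2q^2+6\sqrt\nu+o(1),\nonumber\\
F_{ss}/p=4+8c+O(c^2),\qquad pF_p=\sqrt\nu/c+2\sqrt\nu+o(1).
\end{eqnarray}
Hence $I\to4F-6q^2-2\sqrt\nu>0$.

We must still show that the segment $c^2/\sqrt\nu\le p\le p_a$ consists of slowly accelerating black holes. With rotation parameter $a$, the solution of \cite{A2,GS} has
\begin{eqnarray}
f=(1-A^2r^2)\Big(1-\frac{2m}{r}+\frac{a^2+e^2}{r^2}\Big)+p(r^2+a^2),\nonumber\\
\Xi=1+(a^2+e^2)A^2-a^2p,\qquad F\,\Xi^4=4m^2(\Xi+a^2p)(1-A^2\ell^2\Xi),
\label{rotmetric}
\end{eqnarray}
where $K=\Xi/\Delta$, $|e|=q\Xi$, $a=j\Xi^2/m$ and $A=C\Xi/m$. Put $\vartheta=Fp/(Fp+c)$, $\eta=c+p$ and $4m^2=w^2F/\vartheta$. The second line of (\ref{rotmetric}) becomes
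\begin{equation}
\Xi=1+O(\vartheta\eta),\qquad w^2=(1-\vartheta)\Xi^3+\frac{\vartheta\,\Xi^4}{\Xi+O(\vartheta\eta)},
\end{equation}
with smooth error terms. For small $\eta$, the implicit function theorem gives a solution $\Xi,w=1+O(\vartheta\eta)$, uniformly in $0<\vartheta<1$.

The quantities $mA$ and $m/\ell$ are then small, and $(a^2+e^2)/m^2$ stays below a constant less than one. So $f$ has a simple zero near the outer Kerr-Newman horizon and is positive from there to $r=1/A$. On the segment $\vartheta>c$, and therefore $1/(A^2\ell^2)=w^2/[(1-\vartheta)\Xi^2]\ge1+\vartheta/2>1+c/2$. On the boundary $r=-1/(Az)$ this gives
\begin{equation}
\fl \frac{f}{A^2r^2}=\frac{1+a^2A^2z^2}{A^2\ell^2}-(1-z^2)\big[1+2C\Xi z+(a^2+e^2)A^2z^2\big]>\frac c2-\frac c4\big(1+O(\eta)\big)>0 .
\end{equation}
So there is no acceleration horizon once $p_a$, and then $c$, are chosen small enough.

\medskip\noindent
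{\bf Result 4.} {\it Fix $q$, $j$ and $F$ as above. For every sufficiently small $C>0$, the isenthalpic curve contains a slowly accelerating segment on which the expanding black hole cools, then heats, then cools again.}

\section{Conclusions and Discussions}
\label{sec:5}

We have determined the cooling and heating regions of the charged, slowly accelerating AdS black hole for all masses and all admissible tensions. An isenthalpic curve has at most three inversion points, and three occur exactly when $C<C_*$ and $M_2<M<M_1$. For a single string the threshold tension is $C_*/(1+2C_*)\approx0.062$. The reentrant transition thus occurs in Einstein-Maxwell theory with a cosmic string, without any modified dynamics.

The limit of zero acceleration is singular. By (\ref{small}), the window of three inversion points opens to the whole range $M^2>25Q^2/24$ as $C\to0$. These are exactly the masses at which the Reissner-Nordstr\"{o}m-AdS black hole has one inversion point. The cause is the term $-c/p$ in (\ref{mass}), which matters at low pressure however small $c$ is. This term is absent from the treatment of \cite{GHL}, where $Ar_h$ is constant. The ratio $1/2$ obtained there is replaced by Result 3, in which $1/2$ is the optimal lower bound for locally stable states.

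Our results have three limitations. First, they refer to the normalization of time of \cite{A2}; see \cite{Kim,Hale} for discussions of this choice. Second, we have followed a single black hole branch along each isenthalpic curve, as is customary, without a Maxwell construction. Some of these states are not stable in a heat bath, and for small $C$ the lowest of the three inversion points has negative heat capacity. Third, with rotation we have proved that the reentrant heating exists, but we have not counted all the inversion points.

\end{document}
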